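\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Aubin path at $t=0$ on a resolution of a K\"ahler cone]{A short proof of existence and openness at $t=0$ for the Aubin path on a resolution of a K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
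Babu, Conlon and Deruelle proved that the Aubin continuity path for asymptotically conical toric shrinking K\"ahler-Ricci solitons can be solved at, and near, its initial parameter. We give a short proof of their results, with the full asymptotics of the solution. We add a boundary at infinity and treat the equation much as one would on a closed manifold. The behaviour at infinity then follows from the ordinary $C^2$-estimate and interior parabolic regularity. No energy functionals, third order computations or decay estimates are needed, and one linear operator serves for both existence and openness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A \emph{shrinking gradient K\"ahler-Ricci soliton} is a complete K\"ahler manifold $(M,\omega)$ with a real function $f$ whose gradient $X$ is real holomorphic and for which
$$\Ric(\omega)+\ddb f=\omega .$$
These solitons generalise K\"ahler-Einstein metrics of positive curvature and model finite time singularities of the K\"ahler-Ricci flow. One may try to construct them along Aubin's continuity path. The first equation on this path is of Calabi-Yau type, with an additional drift term. Zhu \cite{Zhu} solved it on compact manifolds, and Cifarelli, Conlon and Deruelle \cite{CCD24} on a class of non-compact toric manifolds. Babu, Conlon and Deruelle \cite{BCD} solved it on toric resolutions of K\"ahler cones and showed that the path continues for a short time.

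More recently, Cifarelli, Conlon and Deruelle removed the toric hypothesis from the existence theorem of \cite{BCD}. The only estimate that used it was the lower bound on the solution, which they obtain by the Alexandrov-Bakelman-Pucci (ABP) method; see \cite[Section 1.2 and Proposition 10.1]{CCD26}. They go on to reach the end of the path under assumptions on the Ding functional and the automorphism group. For the construction of toric solitons, see \cite{WZ} and the work of Collins, Huang, Tong and Xu described in \cite[Section 1.2]{CCD26}.

The purpose of this article is to give a much shorter proof of the results of \cite{BCD}. We use no result from \cite{BCD}, \cite{CCD24} or \cite{CCD26}.

\subsection{Main results}
Let $C_0$ be a K\"ahler cone of complex dimension $n$ with connected link $S$, and let $\pi:M\to C_0$ be a resolution, equivariant for the holomorphic action of a compact torus $T$ with Lie algebra $\mathfrak t$. We write $J$ for the complex structure and $E$ for the preimage of the apex, and identify $M\setminus E$ with $\R_{>0}\times S$. By \emph{background data} we mean smooth $T$-invariant objects $(X,\omega_0,\omega,f,F)$ as follows.
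\begin{enumerate}
\item[(a)] $X$ is a real holomorphic vector field on $M$ with $JX\in\mathfrak t$, and $\omega_0=\frac12\ddb r^2$ is the K\"ahler form of a cone metric $g_0$ on $C_0$ with $r\partial_r=X$.
\item[(b)] $\omega$ is the K\"ahler form of a metric $g$ on $M$, and $\omega=\omega_0+\Ric(\omega_0)$ outside a compact set.
\item[(c)] $df=-\omega\lrcorner JX$, that is, $X=\nabla^gf$, and $f=\frac{r^2}{2}-n$ outside a compact set.
\item[(d)] $F$ is bounded, $\ddb F=\Ric(\omega)+\frac12\cL_X\omega-\omega$, and $\int_M(e^F-1)e^{-f}\omega^n=0$.
\end{enumerate}
The data of \cite[Theorem A]{BCD} have these properties. The Aubin path is the family of equations
\begin{equation}\label{path}
(\omega+\ddb\varphi_t)^n=e^{F+\frac X2\cdot\varphi_t-t\varphi_t}\omega^n,\qquad \omega+\ddb\varphi_t>0,\qquad t\in[0,1].\tag{$\ast_t$}
\end{equation}
A tensor is said to be $O(r^\lambda)$ \emph{with $g_0$-derivatives} if its $k$-th covariant derivative with respect to $g_0$ is $O(r^{\lambda-k})$ for each $k\geq0$.

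Our theorems are lettered as in \cite{BCD}. The first is preparatory and is included for completeness.

\begin{mtheorem}[Set-up]\label{thmA}
Suppose that $C_0$ and $\pi$ are toric with $T=T^n$, that $M$ is quasi-projective, and that $-K_M$ is $\pi$-ample. Then there are background data in which $X$ is the only possible soliton vector field of a complete toric shrinking gradient K\"ahler-Ricci soliton on $M$, and for which $\Delta_\omega f+f-\frac X2\cdot f=O(r^{-2})$ with $g_0$-derivatives. Any shrinking gradient K\"ahler-Ricci soliton on $M$ with vector field $X$ equals $\omega+\ddb\varphi$ for a solution $\varphi$ of $(\ast_1)$, which is $T$-invariant if the soliton is.
\end{mtheorem}

Let $\Mb=M\sqcup S$ be the compact manifold with boundary obtained by taking $(r^{-2},y)\in[0,1)\times S$ as collar coordinates. The main theorem is the following.

\begin{mtheorem}[Existence when $t=0$]\label{thmB}
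For any background data, $(\ast_0)$ has a smooth $T$-invariant solution $\psi$ with $\int_M\psi\,e^{-f}\omega^n=0$ such that, outside a compact set,
$$\psi=-c_0\log f+\vartheta,\qquad c_0=\lim_{r\to\infty}F,\qquad\vartheta\in C^\infty(\Mb).$$
In particular, $\vartheta=O(1)$ with $g_0$-derivatives, and $\psi$ belongs to the space $\mathcal M^\infty_X(M)$ of \cite{BCD}, recalled in Section \ref{spaces}.
\end{mtheorem}

\begin{mtheorem}[Openness when $t=0$]\label{thmC}
For any background data, there is $\varepsilon>0$ such that for each $t\in(0,\varepsilon)$, \eqref{path} has a smooth $T$-invariant solution with $\varphi_t=O(r^{2t})$.
\end{mtheorem}

As in \cite{BCD}, we use a continuity method and let the flow of $X$ turn the equation into a parabolic one. The boundary of $\Mb$ corresponds to the final time, so no boundary condition is needed there, and the maximum principle and interior estimates hold up to it. The proof is shortened in four places.
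\begin{enumerate}
\item For the $C^0$-estimate we localise the extrema with barriers, as in \cite{BCD}, and apply B\l ocki's ABP argument \cite{Blo}. The use of the ABP method for this equation is due to \cite{CCD26}; see \cite{TW} for an earlier application to an equation with a gradient term. The only further input is the local $L^1$-compactness of quasi-plurisubharmonic functions. Thus the weighted Poincar\'e inequality and the energy functionals of \cite{BCD} are not needed.
\item The $C^2$-estimate requires no previous bound on $X\cdot\psi$. The equation converts this term into the logarithm of a determinant, which can be absorbed. This device is familiar from the K\"ahler-Ricci flow; see for instance \cite{ST}.
\item The main saving is Proposition \ref{higher}. We write the parabolic equation once as a linear equation and once as a concave equation, and pass between the two. This replaces the third order, curvature and weighted estimates of \cite[Sections 6.7 and 6.8]{BCD}.
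\item The linearisation is Fredholm because $\Mb$ is compact, so weighted $L^2$ theory is not needed. After a change of unknown, the same operator on the same spaces gives Theorem \ref{thmC}.
\end{enumerate}

\subsection{Outline of paper}
Section \ref{prelim} fixes notation and states the three classical parabolic estimates that we use. Theorem \ref{thmA} is proved in Section \ref{setup}. Section \ref{linear} introduces the function spaces and treats the linearised operator. Section \ref{apriori} contains the a priori estimates and the proof of Theorem \ref{thmB}, and Section \ref{open} contains the proof of Theorem \ref{thmC}.

\section{Preliminaries}\label{prelim}

\subsection{Notation and K\"ahler cones}
We write $\Delta_\omega=\tr_\omega\ddb$, which is half the Riemannian Laplacian, and
$$Y=\tfrac12X,\qquad\omega_\psi=\omega+\ddb\psi,\qquad\MA(\psi)=\log\frac{\omega_\psi^n}{\omega^n}-Y\psi .$$
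Thus \eqref{path} reads $\MA(\varphi_t)+t\varphi_t=F$. If $\psi$ is $JX$-invariant and $\omega_\psi>0$, then $X$ is the gradient of $f+Y\psi$ with respect to $\omega_\psi$.

On the cone we have $\cL_Y\omega_0=\omega_0$, $\cL_Y\Ric(\omega_0)=0$ and $\ddb\log r\geq0$. In particular, $\Ric(\omega_0)=O(r^{-2})$ with $g_0$-derivatives, so a metric as in (b) is complete and has bounded curvature. Since $r\partial_r$ and the vector fields on $S$ are smooth up to $\partial\Mb$, every function in $C^\infty(\Mb)$ is $O(1)$ with $g_0$-derivatives.

\subsection{Interior parabolic estimates}
A \emph{cylinder} is a set $Q=B\times(\tau_1,\tau_2]$, where $B\subset\R^m$ is a ball. We write $Q\Subset Q'$ if $Q\subset Q'$ has positive distance from the bottom and the side of $Q'$. The two cylinders may have the same final time. The spaces $C^{0,\beta}(Q)$ and $C^{2,\beta}(Q)$ are the parabolic H\"older spaces, defined with the distance $|z-z'|+|\tau-\tau'|^{1/2}$ and with $\partial_\tau$ counted as two derivatives.

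\begin{theorem}\label{par}
Let $Q\Subset Q'$, $\Lambda\geq1$, $\beta\in(0,1)$ and $u\in C^{2,\beta}(Q')$, and let $\Lambda^{-1}\leq(A^{jk})\leq\Lambda$ on $Q'$. There are $\beta_0=\beta_0(m,\Lambda)>0$ and $C=C(m,\Lambda,\beta,Q,Q')$ with the following properties.
\begin{enumerate}
\item[(i)] \textup{(Krylov-Safonov \cite{KS}; \cite[Chapter VII]{Lie}.)} If $\partial_\tau u=A^{jk}u_{jk}+h$ and $\beta\leq\beta_0$, then
$$\|u\|_{C^{0,\beta}(Q)}\leq C\bigl(\|u\|_{C^0(Q')}+\|h\|_{C^0(Q')}\bigr).$$
\item[(ii)] \textup{(Evans-Krylov estimate with H\"older data \cite{LW}.)} Let $\mathcal F$ be a concave function on symmetric matrices, uniformly elliptic with constants $\Lambda^{-1},\Lambda$. If $\partial_\tau u=\mathcal F(D^2u)+h$ and $\beta\leq\beta_0$, then
$$\|u\|_{C^{2,\beta}(Q)}\leq C\bigl(\|u\|_{C^0(Q')}+\|h\|_{C^{0,\beta}(Q')}+|\mathcal F(0)|\bigr).$$
\item[(iii)] \textup{(Schauder; \cite[Chapter IV]{Lie}.)} If $\partial_\tau u=A^{jk}u_{jk}+cu+h$, where $A^{jk}$ and $c$ have $C^{0,\beta}(Q')$-norm at most $\Lambda$, then
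$$\|u\|_{C^{2,\beta}(Q)}\leq C\bigl(\|u\|_{C^0(Q')}+\|h\|_{C^{0,\beta}(Q')}\bigr).$$
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{thmA}: Set-up of the equation}\label{setup}

We first identify $F$ near infinity, for arbitrary background data.

\begin{lemma}\label{data}
Outside a compact set, $F=c_0-\log(\omega^n/\omega_0^n)$ for a constant $c_0$. Hence $G:=F-c_0$ lies in $C^\infty(\Mb)$ and vanishes on $\partial\Mb$.
\end{lemma}

\begin{proof}
For large $r$, conditions (b) and (d) give $\ddb F=\Ric(\omega)-\Ric(\omega_0)$. So $h=F+\log(\omega^n/\omega_0^n)$ is bounded, pluriharmonic and $JX$-invariant there. The function $Xh=2X^{1,0}h$ is real and holomorphic, hence constant, and it vanishes because $h$ is bounded. Thus $h$ is independent of $r$, attains its maximum, and is constant. Finally, $\omega^n/\omega_0^n$ is a polynomial in $r^{-2}$ with coefficients in $C^\infty(S)$ and constant term $1$.
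\end{proof}

In \cite[Theorem A(v)]{BCD}, $F$ is described as constant near infinity. What is proved and used there is $F=c_0+O(r^{-2})$, in agreement with the lemma.

\begin{proof}[Proof of Theorem \ref{thmA}]
The vector field is obtained as in \cite{BCD}. Let $e_j\in\mathfrak t$ be the primitive generators of the rays of the fan of $M$, and let $P=\{x\in\mathfrak t^*:\langle e_j,x\rangle\geq-1\text{ for all }j\}$. By \cite[Proposition 3.1 and Theorem 4.6]{Cif}, the function $\xi\mapsto\int_Pe^{-\langle\xi,x\rangle}dx$ has a unique critical point $JX$ in the interior of the cone spanned by the $e_j$, and every complete toric shrinking soliton on $M$ has vector field $X$. Since $\pi$ is proper, this open cone is the Reeb cone of $C_0$. Each of its elements is the Reeb field of a $T$-invariant K\"ahler cone metric \cite[Lemma 2.2]{HS}. This gives (a).

For (b) we use a standard gluing; compare \cite[Proposition 3.1]{CD}. The bundle $-K_M$ is ample because the cone is affine. So there is a volume form on $M$ with positive Ricci form, which we make $T$-invariant by averaging its logarithm. Modify it on $\{r>2\}$ to obtain an invariant volume form $\Omega$ equal to $\omega_0^n$ on $\{r\geq3\}$. Then $\Ric(\Omega)\geq-Ar^{-2}\omega_0$ on $\{r\geq2\}$ for some $A>0$. Choose a smooth convex function $h$ on $\R$ that is constant on $(-\infty,0]$, has $h',h''\geq A$ on $[1,\infty)$, and equals $e^x/2$ for large $x$. With $x=\log r^2$,
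$$\ddb h(x)=h'\,\ddb x+h''\,i\partial x\wedge\bar\partial x\geq2\min(h',h'')\,r^{-2}\omega_0 .$$
Hence $\nu=e^{-h(x)}\Omega$ has positive Ricci form $\omega:=\Ric(\nu)$. Near infinity $\nu=e^{-r^2/2}\omega_0^n$, which gives (b).

Define $f$ by $\cL_Y\nu=-f\nu$. Then $f=\frac{r^2}2-n$ near infinity. In holomorphic coordinates, write $\nu$ as $e^{-\phi}$ times the Euclidean volume form and $X^{1,0}=X^j\partial_j$. Since $\nu$ is $JX$-invariant, $f=X^j\phi_j-\partial_jX^j$. So $f_{\bar k}=X^j\phi_{j\bar k}$, which is (c). Define $F$ by $e^{F-f}\omega^n=c\nu$, with $c>0$ chosen to satisfy the integral condition. Then $F$ is bounded, and taking Ricci forms gives (d). Applying $\cL_Y$ instead gives $\Delta_\omega f+f-Yf=-YF$, which is $O(r^{-2})$ with $g_0$-derivatives by Lemma \ref{data}.

Finally, let $\omega'$ be a shrinking soliton with vector field $X$ and potential $f'$. Define $\varphi$ by $e^{-f'}\omega'^{\,n}=e^{F-f-\varphi}\omega^n$. It is $JX$-invariant, and it is $T$-invariant if $\omega'$ is. Taking Ricci forms gives $\omega'=\omega_\varphi$, so $f'-f-Y\varphi$ is constant. After adding a constant, $\varphi$ solves $(\ast_1)$.
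\end{proof}

\section{Linear theory}\label{linear}

From now on we fix arbitrary background data and $\alpha\in(0,1)$.

\subsection{The space-time}
Choose a smooth function $\chi\geq1$ with $\chi(x)=1$ for $x\leq1$ and $\chi(x)=x$ for $x\geq2$, and set
$$\rho=R\,\chi(r^2/R),\qquad K=\{r^2\leq2R\}\subset M,$$
where $r=0$ on $E$. The constant $R\geq1$ will be fixed in Lemma \ref{local} in terms of the background data. Outside $K$ we have $\rho=r^2$ and $Y\rho=\rho$. On $M$ we have $\rho\geq R$, $|d\rho|_g^2\leq C\rho$ and $|\ddb\rho|_g\leq C$, and therefore
\begin{equation}\label{weight}
|\ddb\log\rho|_g+|\ddb(R/\rho)|_g\leq C/\rho,\qquad\text{with $C$ independent of $R$.}
\end{equation}

Let $\gamma_\lambda$ be the flow of $Y$, and for $\tau<0$ put $\Gamma_\tau=\gamma_{-\log|\tau|}$, so that $\Gamma_\tau^*r^2=r^2/|\tau|$. Define
$$N=\bigl(M\times(-\infty,0]\bigr)\setminus\bigl(E\times\{0\}\bigr).$$
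In the collar coordinates, the map $(z,\tau)\mapsto\Gamma_\tau(z)$ is $(r,y,\tau)\mapsto(|\tau|r^{-2},y)$. It therefore extends to a surjective submersion $q:N\to\Mb$ that sends $\{\tau=0\}$ to $\partial\Mb$. The fibres of $q$ are the orbits of the \emph{scalings} $(z,\tau)\mapsto(\gamma_\lambda z,e^\lambda\tau)$.

We write $\tilde u=u\circ q$ for the lift of a function $u$. Then $u\in C^\infty(\Mb)$ if and only if $\tilde u\in C^\infty(N)$, and
\begin{equation}\label{time}
\widetilde{Yu}=|\tau|\,\partial_\tau\tilde u .
\end{equation}
Set
$$\omega(\tau)=|\tau|\,\Gamma_\tau^*\omega,\qquad\hat\rho=|\tau|\,\tilde\rho,\qquad G_1=\tilde G/|\tau| .$$
Near $\{\tau=0\}$ we have $\omega(\tau)=\omega_0+|\tau|\Ric(\omega_0)$ and $\hat\rho=r^2$. So both are smooth and positive on all of $N$. The function $G_1$ is smooth on $N$ by Lemma \ref{data}. On $N$, the operator $\ddb$ acts in the variable $z$ only.

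\subsection{Function spaces}\label{spaces}
Cylinders in $N$ are taken in holomorphic charts and have compact closure in $N$. Their final time may be $0$. For $k=0,2$, let $\cC^{k,\alpha}$ be the space of $T$-invariant functions $u$ on $\Mb$ with $\tilde u\in C^{k,\alpha}(Q)$ for every cylinder $Q$. Fix finitely many cylinders $Q_j$ such that the images under $q$ of their interiors relative to $N$ cover $\Mb$, and put
$$\|u\|_{\cC^{k,\alpha}}=\sum_j\|\tilde u\|_{C^{k,\alpha}(Q_j)} .$$
Each point of $N$ has a neighbourhood that some scaling carries into one of the $Q_j$. Hence this norm controls $\|\tilde u\|_{C^{k,\alpha}(Q)}$ for every $Q$, and different choices of the $Q_j$ give equivalent norms. The spaces $\cC^{k,\alpha}$ are Banach spaces, and the inclusion $\cC^{2,\alpha}\subset\cC^{0,\alpha}$ is compact by the Arzel\`a-Ascoli theorem.

The space $\mathcal M_X^\infty(M)$ of \cite{BCD} consists of the $JX$-invariant functions $\psi=a\log\rho+v$, $a\in\R$, such that $\omega_\psi>0$ and, for all $j,k\geq0$ and $x\in M$,
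\begin{equation}\label{BCDnorm}
|(\nabla^g)^k\partial_\tau^j\tilde v|_g\leq C_{jk}\,r_x^{-k-2j}\qquad\text{on }B_g(x,r_x)\times(-1-r_x^2,-1].
\end{equation}
Here $r_x$ is positive and continuous in $x$, and is a small fixed multiple of $\sqrt{f(x)}$ near infinity.

\begin{lemma}\label{compare}
Every $v\in C^\infty(\Mb)$ satisfies \eqref{BCDnorm}.
\end{lemma}

\begin{proof}
We may assume that $\ell=r(x)$ is large. The scaling $(r,y,\tau)\mapsto(r/\ell,y,\tau/\ell^2)$ preserves $\tilde v$ and maps the set in \eqref{BCDnorm} into the compact subset $\{\frac12\leq r\leq2,\ -1\leq\tau\leq0\}$ of $N$. This gives the bounds with $g_0$ in place of $g$, which suffices because $g-g_0=O(r^{-2})$ with $g_0$-derivatives.
\end{proof}

\subsection{The Monge-Amp\`ere operator and its linearisation}
To a pair $(a,v)\in\R\times\cC^{2,\alpha}$ we associate
$$\psi=a\log\rho+v\quad\text{on }M,\qquad w=a\log\hat\rho+\tilde v,\quad\sigma=\omega(\tau)+|\tau|\,\ddb w\quad\text{on }N.$$
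For $\tau<0$ we have $w=\tilde\psi+a\log|\tau|$ and $\sigma=|\tau|\Gamma_\tau^*\omega_\psi$, while $\sigma=\omega_0$ at $\tau=0$. So $\omega_\psi>0$ if and only if $\sigma>0$ on the closures of the $Q_j$. The set $\cU$ of pairs with this property is therefore open and convex. On $\cU$ we define
$$\Phi(a,v)=\rho\,\bigl(\MA(\psi)+a\bigr).$$
For a number $\epsilon$ and a real $(1,1)$-form $\xi$ with $\omega(\tau)+\epsilon\xi>0$, let
\begin{equation}\label{H}
\cH(\epsilon,\xi)=\frac1\epsilon\log\frac{(\omega(\tau)+\epsilon\xi)^n}{\omega(\tau)^n}=\int_0^1\tr_{\omega(\tau)+\theta\epsilon\xi}\xi\,d\theta .
\end{equation}
The second expression shows that $\cH$ is smooth in $(z,\tau,\epsilon,\xi)$, also at $\epsilon=0$. Its derivative in $\xi$ is $\tr_{\omega(\tau)+\epsilon\xi}$. By \eqref{time},
\begin{equation}\label{lift}
\widetilde{\Phi(a,v)}=\hat\rho\,\bigl(\cH(|\tau|,\ddb w)-\partial_\tau w\bigr).
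\end{equation}
Thus $\Phi$ is a smooth map $\cU\to\cC^{0,\alpha}$. With $L=\Delta_{\omega_\psi}-Y$, its derivative is
$$D\Phi(b,u)=\rho\,\bigl(L(b\log\rho+u)+b\bigr),\qquad\text{and}\qquad\widetilde{\rho Lu}=\hat\rho\,(\Delta_\sigma-\partial_\tau)\tilde u .$$

\begin{lemma}[Maximum principle]\label{max}
Let $(a,v)\in\cU$, and suppose that $u\in\cC^{2,\alpha}$ attains its maximum at $p\in\Mb$. Then $\rho Lu\leq0$ at $p$. If $(a,v+u)\in\cU$, then also $\Phi(a,v+u)\leq\Phi(a,v)$ at $p$.
\end{lemma}

\begin{proof}
At a point of $q^{-1}(p)$ we have $\ddb\tilde u\leq0$ and $\partial_\tau\tilde u\geq0$, even if $\tau=0$. Both claims follow from the formulas above, since $\cH$ is increasing in $\xi$.
\end{proof}

\begin{prop}\label{iso}
At each point of $\cU$, the map $D\Phi:\R\times\cC^{2,\alpha}\to\cC^{0,\alpha}$ is surjective, and its kernel consists of the pairs $(0,u)$ with $u$ constant.
\end{prop}

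\begin{proof}
We first show that $\rho L-1:\cC^{2,\alpha}\to\cC^{0,\alpha}$ is an isomorphism. It is injective by Lemma \ref{max}. Given $h\in\cC^{0,\alpha}$, solve the Dirichlet problem $(\rho L-1)u_k=h$ on $\{r\leq k\}$ with zero boundary values. The solution is unique, hence $T$-invariant, and $|u_k|\leq\sup|h|$. By the elliptic Schauder estimates, a subsequence converges to a bounded solution $u\in C^{2,\alpha}_{\rm loc}(M)$. On $\{\tau<0\}$ its lift satisfies
$$\hat\rho\,(\Delta_\sigma-\partial_\tau)\tilde u-\tilde u=\tilde h .$$
The coefficients and the right-hand side are $C^{0,\alpha}$ up to $\tau=0$. Take cylinders $Q\Subset Q'$ with final time $0$ and apply Theorem \ref{par}(iii) to their translates with final time $-\epsilon$. The bound is independent of small $\epsilon>0$, so $u\in\cC^{2,\alpha}$.

Since $\cC^{2,\alpha}\subset\cC^{0,\alpha}$ is compact, $\rho L$ is Fredholm of index $0$, and so $D\Phi$ has index $1$. It remains to find the kernel. Suppose that $L(b\log\rho+u)=-b$. If $b>0$, then $b\log\rho+u$ attains a minimum on $M$, at which the left-hand side is non-negative. This is impossible, and so is $b<0$ by symmetry. Hence $b=0$ and $Lu=0$. If $u$ attains its maximum on $\partial\Mb$, then the parabolic strong maximum principle for $\tilde u$ shows that it also attains it in $M$. So $u$ is constant by the elliptic strong maximum principle.
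\end{proof}

\section{A priori estimates}\label{apriori}

\subsection{The continuity path}
For $s\in[0,1]$ we look for $(a,v)\in\cU$ with
\begin{equation}\label{star}
\Phi(a,v)=s\rho G,\qquad\text{that is,}\qquad\MA(a\log\rho+v)=sG-a.\tag{$\star_s$}
\end{equation}
The number $a$ is part of the unknown. We identify it only at the end, when $s=1$. By \eqref{lift}, equation \eqref{star} is equivalent to
\begin{equation}\label{flow}
\partial_\tau w=\cH(|\tau|,\ddb w)-sG_1\qquad\text{on }N.
\end{equation}

\begin{lemma}\label{boot}
If $(a,v)\in\cU$ solves \eqref{star}, then $v\in C^\infty(\Mb)$. For $Q\Subset Q'$ and $\beta\in(0,1)$, each derivative of $w$ on $Q$ is bounded in terms of $\|w\|_{C^{2,\beta}(Q')}$ and a positive lower bound for $\sigma$ on $Q'$.
\end{lemma}

\begin{proof}
Equation \eqref{flow} is parabolic and is smooth in all of its arguments up to $\tau=0$, so the usual bootstrap applies. If $w\in C^{2,\beta}$, then its spatial difference quotients solve linear parabolic equations whose coefficients and right-hand sides are bounded in $C^{0,\beta}$. By Theorem \ref{par}(iii), the first spatial derivatives of $w$ are bounded in $C^{2,\beta}$ on a smaller cylinder. By induction the same holds for all spatial derivatives, and \eqref{flow} then gives the time derivatives.
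\end{proof}

In the next three subsections, $(a,v)\in\cU$ is a solution of \eqref{star}. Constants denoted by $C$ are independent of $s$ and of the solution.

\subsection{A priori $C^0$-estimate}
If $a>0$, then $\psi$ attains a minimum on $M$, and there $sG-a=\MA(\psi)\geq0$. If $a<0$, the opposite inequality holds at a maximum. Hence
\begin{equation}\label{abound}
|a|\leq\sup_M|G| .
\end{equation}
Put $b_\pm=a\log\rho\mp R/\rho$ and $u_\pm=\psi-b_\pm=v\pm R/\rho$.

\begin{lemma}[Localising the extrema]\label{local}
If $R$ is large enough, depending only on the background data, then $\frac12\omega\leq\omega_{b_\pm}\leq2\omega$, and both $\max_{\Mb}u_+$ and $\min_{\Mb}u_-$ are attained in $K$.
\end{lemma}

\begin{proof}
By \eqref{weight} and \eqref{abound}, $|\ddb b_\pm|_g\leq C/\rho\leq C/R$ with $C$ independent of $R$. This proves the first claim. Outside $K$ we have $Yb_\pm=a\pm R/\rho$, so that
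$$\Phi(a,\mp R/\rho)-\Phi(a,v)=r^2\log\frac{\omega_{b_\pm}^n}{\omega^n}-sr^2G\mp R .$$
The first two terms on the right are bounded independently of $R$. For large $R$ we conclude that $\Phi(a,-R/\rho)<\Phi(a,v)<\Phi(a,R/\rho)$ on $\Mb\setminus K$. The second claim now follows from Lemma \ref{max}.
\end{proof}

We fix such an $R$, and add a constant to $v$ so that $\max u_+=0$. Then
\begin{equation}\label{order}
u_+-2\leq u_-\leq v\leq u_+\leq0 .
\end{equation}

\begin{prop}\label{C0}
With this normalisation, $|v|\leq C$.
\end{prop}

\begin{proof}
We have $\ddb u_+\geq-2\omega$, $u_+\leq0$ and $\max_Ku_+=0$. On a domain, a sequence of subharmonic functions with a uniform upper bound either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 3.2.12]{Hor}. Apply this in coordinate balls, after adding local potentials of $2\omega$. Since $M$ is connected, it follows that $u_+$ is uniformly bounded in $L^1$ on each compact set. By \eqref{order}, so is $u_-$.

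It remains to bound $m=\min u_-$ from below, for which we follow \cite{Blo}. The minimum is attained in $K$. Choose a holomorphic coordinate ball $B=\{|z|\leq1\}$ centred at such a point. Since $K$ is compact, we may assume that $B$ lies in a fixed compact set and that $\omega$ is uniformly equivalent to the Euclidean metric on $B$. Fix a uniform $\delta>0$ with $\delta\,\ddb|z|^2\leq\frac12\omega$, and set
$$h=u_-+\delta|z|^2,\qquad\Sigma=\{z\in B:\ |Dh|<\delta,\ D^2h\geq0,\ u_-\leq m+\delta\}.$$
We have $h(0)=m$ and $h\geq m+\delta$ on $\partial B$. So for each $\zeta\in\R^{2n}$ with $|\zeta|<\delta$, the function $h-\langle\zeta,\cdot\rangle$ attains its minimum over $B$ at an interior point, and this point lies in $\Sigma$. Thus $Dh(\Sigma)$ contains a ball of radius $\delta$.

On $\Sigma$ the gradient of $\psi=h-\delta|z|^2+b_-$ is bounded. Hence so is $Y\psi$, and \eqref{star} gives $\omega_\psi^n\leq C\omega^n$ there. Also, on $\Sigma$,
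$$0\leq\ddb h=\omega_\psi-\omega_{b_-}+\delta\,\ddb|z|^2\leq\omega_\psi .$$
Where $D^2h\geq0$, averaging $D^2h$ with its conjugate by $J$ does not decrease the determinant, which means that $\det D^2h\leq4^n(\det h_{j\bar k})^2$. So $\det D^2h\leq C$ on $\Sigma$, and the area formula gives $|\Sigma|\geq C^{-1}$. Finally,
$$(-m-\delta)\,|\Sigma|\leq\int_B|u_-|\leq C .$$
This bounds $m$, and \eqref{order} completes the proof.
\end{proof}

\subsection{A priori $C^2$-estimate}

\begin{prop}\label{C2}
$C^{-1}\omega\leq\omega_\psi\leq C\omega$ on $M$.
\end{prop}

\begin{proof}
Write $\omega'=\omega_\psi$, let $\lambda_1,\dots,\lambda_n$ be its eigenvalues with respect to $\omega$, and put
$$V=\log\frac{\omega'^{\,n}}{\omega^n}=\sum_j\log\lambda_j=Y\psi+sG-a .$$
Since $g$ has bounded curvature, the Aubin-Yau inequality (\cite{Yau}; \cite[pp.~98--99]{Siu}) gives
$$\Delta_{\omega'}\log\tr_\omega\omega'\geq\frac{\Delta_\omega V}{\tr_\omega\omega'}-C\tr_{\omega'}\omega .$$
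The forms $\cL_Y\omega$ and $\eta=s\,\ddb G-\cL_Y\omega$ are bounded with respect to $g$. Because $Y$ is real holomorphic,
\begin{gather*}
\ddb V=\cL_Y\omega'+\eta,\qquad YV=\tr_{\omega'}\cL_Y\omega'-\tr_\omega\cL_Y\omega,\\
Y\tr_\omega\omega'=\tr_\omega\cL_Y\omega'-\langle\cL_Y\omega,\omega'\rangle_\omega .
\end{gather*}
The terms containing $\cL_Y\omega'$ cancel when we apply $L=\Delta_{\omega'}-Y$:
\begin{align*}
L\log\tr_\omega\omega'&\geq\frac{\tr_\omega\eta+\langle\cL_Y\omega,\omega'\rangle_\omega}{\tr_\omega\omega'}-C\tr_{\omega'}\omega,\\
LV&=\tr_{\omega'}\eta+\tr_\omega\cL_Y\omega .
\end{align*}
Let $Z$ be either of the functions $\log\tr_\omega\omega'$ and $-V$. As $(\tr_\omega\omega')^{-1}\leq\tr_{\omega'}\omega$, in both cases $LZ\geq-C_1(1+\tr_{\omega'}\omega)$ for a uniform $C_1$.

By Lemma \ref{local}, $\omega_{a\log\rho}=\frac12(\omega_{b_+}+\omega_{b_-})\geq\frac12\omega$. Since $Yv-V$ is uniformly bounded,
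$$Lv=n-\tr_{\omega'}\omega_{a\log\rho}-Yv\leq C-\tfrac12\tr_{\omega'}\omega-V .$$
With $\kappa=2C_1+2$ we obtain
$$L(Z-\kappa v)\geq\sum_j\Bigl(\frac1{\lambda_j}+\kappa\log\lambda_j\Bigr)-C .$$

The $\lambda_j$ extend continuously to $\Mb$ with boundary value $1$, because $\sigma=\omega(\tau)$ at $\tau=0$. So $Z-\kappa v$ attains its maximum at some $p\in\Mb$. We claim that $C^{-1}\leq\lambda_j(p)\leq C$ for all $j$. This is clear if $p\in\partial\Mb$. If $p\in M$, it follows from the last inequality, because $\lambda^{-1}+\kappa\log\lambda$ is bounded below and tends to $+\infty$ both as $\lambda\to0$ and as $\lambda\to\infty$. Hence $Z(p)\leq C$, and Proposition \ref{C0} gives $Z\leq C$ everywhere. We have shown that $\sum_j\lambda_j\leq C$ and $\prod_j\lambda_j\geq C^{-1}$, which proves the proposition.
\end{proof}

\subsection{A priori estimates on higher derivatives}
The next proposition contains all of the estimates at infinity.

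\begin{prop}\label{higher}
$\|v\|_{C^k(\Mb)}\leq C_k$ for every $k\geq0$.
\end{prop}

\begin{proof}
Since $\Mb$ is compact and $q$ has smooth local sections, it suffices to bound the derivatives of $w$ near each point of $N$. We work on a small cylinder that is a neighbourhood of this point in $N$, and shrink it at each step. By \eqref{abound} and Propositions \ref{C0} and \ref{C2},
$$|w|\leq C,\qquad C^{-1}\omega(\tau)\leq\sigma\leq C\omega(\tau).$$

\emph{Step 1: $w$ is H\"older continuous.} By \eqref{H}, we may write \eqref{flow} as the linear equation
\begin{equation}\label{lin}
\partial_\tau w=A^{j\bar k}w_{j\bar k}-sG_1,\qquad A=\int_0^1\bigl((1-\theta)\,\omega(\tau)+\theta\sigma\bigr)^{-1}d\theta .
\end{equation}
It is uniformly parabolic. Theorem \ref{par}(i) gives $\|w\|_{C^{0,\beta}}\leq C$ for a uniform $\beta>0$.

\emph{Step 2: $\sigma$ is H\"older continuous.} Choose a smooth local potential $\phi(z,\tau)$ with $\ddb\phi=\omega(\tau)$, and set $U=\phi+|\tau|w$. Then $U$ is bounded and $\ddb U=\sigma$. Multiplying \eqref{flow} by $|\tau|$ gives
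$$\partial_\tau U=\log\det(U_{j\bar k})+h,\qquad h=\partial_\tau\phi-\log\det(\phi_{j\bar k})-s\tilde G-w .$$
By Step 1, $\|h\|_{C^{0,\beta}}\leq C$. We have $\Lambda^{-1}\leq(U_{j\bar k})\leq\Lambda$ for a uniform $\Lambda$. So by the concavity of $\log\det$,
$$\log\det(U_{j\bar k})=\min_{\Lambda^{-1}\leq\Theta\leq\Lambda}\Bigl\{\tr\bigl(\Theta^{-1}(U_{j\bar k})\bigr)+\log\det\Theta-n\Bigr\},$$
where $\Theta$ runs over Hermitian matrices. The right-hand side defines a concave, uniformly elliptic function of the real Hessian $D^2U$ on the space of all symmetric matrices. (This passage to a real equation follows Y.~Wang \cite{YW}; see \cite{Chu} for parabolic equations.) After decreasing $\beta$, Theorem \ref{par}(ii) gives $\|U\|_{C^{2,\beta}}\leq C$. In particular, $\|\sigma\|_{C^{0,\beta}}\leq C$.

\emph{Step 3: conclusion.} The coefficients of \eqref{lin} are now bounded in $C^{0,\beta}$. Theorem \ref{par}(iii) gives $\|w\|_{C^{2,\beta}}\leq C$, and Lemma \ref{boot} bounds all higher derivatives.
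\end{proof}

\subsection{Proof of Theorem \ref{thmB}: Existence when $t=0$}
Let $I$ be the set of $s\in[0,1]$ for which \eqref{star} has a solution in $\cU$. It contains $0$, with solution $(0,0)$. It is open by Proposition \ref{iso} and the implicit function theorem, since $\rho G\in\cC^{0,\alpha}$. It is closed: by \eqref{abound} and Proposition \ref{higher}, any sequence of normalised solutions has a subsequence converging in $\R\times C^\infty(\Mb)$, and the limit lies in $\cU$ by Proposition \ref{C2}. Hence $1\in I$. We obtain a $T$-invariant function $\psi=a\log\rho+v$ with
$$v\in C^\infty(\Mb),\qquad\omega_\psi>0,\qquad\MA(\psi)=F-c_0-a .$$

We claim that $a=-c_0$. For $\theta\in[0,1]$, let $g_\theta$ be the metric of $\omega_{\theta\psi}$ and let $f_\theta=f+\theta Y\psi$. Since $X=\nabla^{g_\theta}f_\theta$,
$$\partial_\theta\bigl(e^{-f_\theta}\omega_{\theta\psi}^n\bigr)=(\Delta_{\omega_{\theta\psi}}\psi-Y\psi)\,e^{-f_\theta}\omega_{\theta\psi}^n=\tfrac12\operatorname{div}_{g_\theta}\bigl(e^{-f_\theta}\nabla^{g_\theta}\psi\bigr)\,\omega_{\theta\psi}^n .$$
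The metrics $g_\theta$ are uniformly equivalent to $g$, the quantities $d\psi$, $\ddb\psi$ and $Y\psi$ are bounded, and $f_\theta=\frac{r^2}2+O(1)$. So we may integrate over $M\times[0,1]$, and there is no boundary term at infinity. This gives
$$\int_Me^{-f}\omega^n=\int_Me^{-f-Y\psi}\omega_\psi^n=e^{-c_0-a}\int_Me^{F-f}\omega^n ,$$
and the claim follows from (d).

Thus $\psi$ solves $(\ast_0)$, and we add a constant to arrange that $\int_M\psi\,e^{-f}\omega^n=0$. Near infinity, $\psi+c_0\log f=v+c_0\log(\frac12-nr^{-2})$ is smooth up to $\partial\Mb$. Finally, $\psi\in\mathcal M_X^\infty(M)$ by Lemma \ref{compare}.\qed

\section{Proof of Theorem \ref{thmC}: Openness at $t=0$}\label{open}

We build the expected growth into the unknown, so that the function spaces do not change. For $|t|<\frac12$ and $(a,v)\in\R\times\cC^{2,\alpha}$, put
\begin{align*}
\varphi&=a\,\frac{\rho^t-1}{t}+\rho^t(v-G)+\frac{G}{1+t},\\
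\Psi(t,a,v)&=\rho^{1-t}\bigl(\MA(\varphi)+t\varphi+a-G\bigr),
\end{align*}
where $(\rho^t-1)/t$ means $\log\rho$ at $t=0$. Then $\Psi(0,a,v)=\Phi(a,v)-\rho G$. This vanishes at the solution $(a_0,v_0)$ of $(\star_1)$ found above.

\begin{lemma}\label{smooth}
On a neighbourhood of $(0,a_0,v_0)$ in $\R\times\R\times\cC^{2,\alpha}$, we have $\omega_\varphi>0$, and $\Psi$ is a smooth map into $\cC^{0,\alpha}$.
\end{lemma}

\begin{proof}
We may choose the cylinders $Q_j$ so that each one either has negative final time or lies over $\Mb\setminus K$. On those of the first kind, both assertions are clear. Outside $K$ we have $Y\rho=\rho$, and so
$$(t-Y)\varphi+a-G=-\rho^t\,Y(v-G)-\frac{YG+G}{1+t}.$$
By \eqref{time}, the lift of $YG+G$ is $\tau^2\partial_\tau G_1$. On a cylinder of the second kind, $\tilde\rho=r^2/|\tau|$. Hence $|\tau|\Gamma_\tau^*\omega_\varphi=\omega(\tau)+|\tau|^{1-t}\ddb W$, where
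$$W=a\,\frac{r^{2t}-1}{t}+r^{2t}(\tilde v-\tilde G)+\frac{|\tau|^{1+t}}{1+t}\,G_1,$$
and
$$\tilde\Psi=r^{2-2t}\Bigl(\cH\bigl(|\tau|^{1-t},\ddb W\bigr)-r^{2t}\partial_\tau(\tilde v-\tilde G)-\frac{|\tau|^{1+t}}{1+t}\,\partial_\tau G_1\Bigr).$$
For each $k\geq0$, the functions $|\tau|^{1\pm t}(\log|\tau|)^k$ are $\frac12$-H\"older in $\tau$, locally uniformly in $|t|<\frac12$. So $t\mapsto|\tau|^{1\pm t}$ are smooth maps into $C^{0,\alpha}(Q_j)$. It follows that $\ddb W\in C^{0,\alpha}(Q_j)$ depends smoothly on $(t,a,v)$. Therefore positivity persists near $(0,a_0,v_0)$, and $\tilde\Psi\in C^{0,\alpha}(Q_j)$ depends smoothly on $(t,a,v)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The derivative of $\Psi$ in $(a,v)$ at $(0,a_0,v_0)$ is $D\Phi$. By Proposition \ref{iso}, it is surjective with one-dimensional kernel. The implicit function theorem gives $\varepsilon>0$ and pairs $(a_t,v_t)$ with $\Psi(t,a_t,v_t)=0$ for $|t|<\varepsilon$. For $0<t<\varepsilon$, let $\varphi$ be the corresponding function and set $\varphi_t=\varphi+(a_t+c_0)/t$. Then $\omega_{\varphi_t}>0$ and
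$$\MA(\varphi_t)+t\varphi_t=G+c_0=F,$$
which is \eqref{path}. By construction, $\varphi_t$ is $T$-invariant and $\varphi_t=O(r^{2t})$. It lies in $C^{2,\alpha}_{\rm loc}(M)$, so it is smooth by elliptic regularity.
\end{proof}

\end{document}
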